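\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\osc}{\operatorname{osc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thma}{Theorem A}
\numberwithin{equation}{section}

\begin{document}

\title[Whitney spheres and the maximum principle]
{The singularity of Whitney spheres via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Savas-Halilaj and Smoczyk that, under the
mean curvature flow, an equivariant Lagrangian sphere with $\Ric\ge cr^2g$ forms a
type-II singularity modelled on a grim reaper times a flat factor. Beyond the basic
existence and compactness theory of the flow, only the maximum principle is used.
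\end{abstract}

\maketitle

\section{Introduction}

Let $m>1$. The group $\mathbb{O}(m)$ acts complex linearly on $\C^m$, and it acts on
$\Sp^m\subset\R\times\R^m$ through the second factor. An immersion $F:\Sp^m\to\C^m$ is
\textit{equivariant} if it commutes with these actions. Such an immersion is
Lagrangian and is generated by a point-symmetric plane curve. We write $g$ for the
induced metric, $A$ for the second fundamental form, $H$ for the mean curvature
vector, and $r=|F|$. The model example is the \textit{Whitney sphere}
$$\mathcal W(x_0,x)=\frac{1+ix_0}{1+x_0^2}\,x,$$
whose Ricci tensor has the eigenvalues $2(m-1)r^2$ and $mr^2$.

The mean curvature flow $\partial_tF=H$ of a closed submanifold has a unique smooth
solution on a maximal interval $[0,T)$. The time $T$ is finite and $|A|$ is unbounded;
see \cite{survey}. The singularity is of \textit{type-II} if $(T-t)|A|^2$ is unbounded
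as well. To study it one takes a \textit{blow-up sequence}, that is, points
$(x_j,t_j)$ with
$$t_j\to T,\qquad a_j:=|A|(x_j,t_j)=\max_{\Sp^m\times[0,t_j]}|A|,$$
and forms the rescaled flows
\begin{equation}\label{rescale}
F_j(x,\tau)=a_j\bigl(F(x,t_j+\tau/a_j^2)-F(x_j,t_j)\bigr).
\end{equation}

Neves \cite{neves} proved that all singularities of Lagrangians with zero Maslov class
are of type-II, but this does not identify the limits of \eqref{rescale}. For plane
curves, Altschuler \cite{altschuler} and Angenent \cite{angenent} found that type-II
singularities are modelled on the \textit{grim reaper}
$$\Gamma_\tau=\bigl\{-\tau+\log\cos y+iy:\ |y|<\pi/2\bigr\}\subset\C .$$
Savas-Halilaj and Smoczyk \cite{ss} obtained the following counterpart for a class of
spheres that contains $\mathcal W$. The purpose of this note is to give a simpler
proof of it.

\begin{thma}
Let $F_0:\Sp^m\to\C^m$, $m>1$, be smooth, equivariant and Lagrangian, with
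$\Ric\ge cr^2g$ for some $c>0$. Let $F:\Sp^m\times[0,T)\to\C^m$, $T<\infty$, be the
maximal mean curvature flow of this immersion. Then:
\begin{enumerate}[\rm(a)]
\item Each $F(\cdot,t)$ is equivariant and Lagrangian, and $\Ric\ge\varepsilon r^2g$
for some $\varepsilon>0$ independent of $t$.
\item The singularity is of type-II.
\item For every blow-up sequence the flows $F_j$, composed with suitable unitary maps,
converge smoothly in the pointed sense to the eternal solution
$\Gamma_\tau\times\R^{m-1}\subset\C\times\C^{m-1}$, $\tau\in\R$.
\end{enumerate}
\end{thma}

We keep two ideas of \cite{ss}: the pair of functions, called $P$ and $Q$ below, that
controls the Ricci curvature, and the plan of showing that the origin moves off to
infinity under the rescaling. The proof differs in three places.

First, the maximum principle for $P$ and $Q$ is applied directly on the closed profile
arc. This dispenses with the real analyticity and the family of singular weights used
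in \cite{ss}. Second, the origin is excluded from the blow-up by the Lagrangian angle.
Its extrema lie at the two points over the origin and converge as $t\to T$, so a limit
containing one of these points would violate the strong maximum principle. This
replaces the study of the opening angle and of the ends of the limit curve. Third, the
grim reaper is recognized as the equality case of an elementary estimate
$k\le\sin\psi$ between curvature and tangent angle. The estimate holds for ancient
solutions, so we need not know beforehand that the singularity is of type-II; this
comes out at the end. The theorem of Neves and Hamilton's Harnack inequality
\cite{hamilton}, on which \cite{ss} relies, are therefore not needed.

The closest other work is that of Viana \cite{viana}. He used the monotonicity formula
to determine the tangent flow for certain profile curves whose only self-intersection
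is the origin, and he also discussed their type-II rescalings. Both the monotonicity
of the Lagrangian angle at the origin and, following Neves, a maximum principle
across the origin appear in his paper. Wood \cite{wood} treated the almost calibrated
equivariant case, where the limit is a Lawlor neck instead. The conclusion of our
Lemma \ref{reaper} is contained in the classification of convex ancient curve
shortening flows by Bourni, Langford and Tinaglia \cite{blt}, which uses the Harnack
inequality. The direct proof given here borrows from \cite{angenent} the comparison
of the curvature with a sine of the tangent angle, and is in the spirit of Modica's
gradient bound \cite{modica}.

\section{Equivariant Lagrangian spheres}

\subsection{The profile curve}
The formulas of this subsection are standard; compare \cite{gssz,ss}. Let $F$ be an
equivariant immersion. The stabilizer of $e_1$ in $\mathbb{O}(m)$ has the fixed point
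set $\C e_1$ in $\C^m$. Hence
$$F(\cos u,\sin u\cdot\xi)=z(u)\,\xi,\qquad \xi\in\Sp^{m-1},$$
for a smooth, odd, $2\pi$-periodic \textit{profile curve} $z:\R\to\C$. Since $F$ is an
immersion, $z$ is regular and has no zero in $(0,\pi)$. We work on the arc
$0\le u\le\pi$, call its end points the \textit{poles}, and denote derivatives with
respect to arc length by primes. Between the poles write
$$z=re^{i\phi},\qquad z'=e^{i(\phi+\psi)},\qquad\theta=m\phi+\psi,$$
and put
$$b=r'/r,\quad p=\phi',\quad q=\psi',\quad k=p+q,\quad h=\theta'=q+mp .$$
Then $z''=ikz'$ and $z'/z=b+ip=e^{i\psi}/r$, so that $(b+ip)'=(b+ip)(iq-b)$. In real
terms,
\begin{equation}\label{basic}
r'=\cos\psi,\quad rp=\sin\psi,\quad b'=-b^2-pq,\quad p'=b(q-p).
\end{equation}

Complete $\xi$ to a positive orthonormal basis $\xi,\xi_2,\dots,\xi_m$ of $\R^m$. The
tangent vectors $E=z'\xi$ and $E_\alpha=e^{i\phi}\xi_\alpha$ form a unitary basis of
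$\C^m$ with determinant $e^{i\theta}$. So $F$ is Lagrangian, and $\theta$ is its
\textit{Lagrangian angle}. Differentiating the frame gives
$$A(E,E)=k\,iE,\quad A(E,E_\alpha)=p\,iE_\alpha,\quad
A(E_\alpha,E_\beta)=p\,\delta_{\alpha\beta}\,iE .$$
It follows that
\begin{equation}\label{AH}
H=h\,iE=i\nabla\theta,\qquad |A|^2=k^2+3(m-1)p^2,
\end{equation}
and by the Gau\ss\ equation the Ricci tensor has the eigenvalues
\begin{equation}\label{ric}
(m-1)pq\qquad\text{and}\qquad pq+(m-2)p^2 .
\end{equation}
The Laplacian of an invariant function $f$ is $\Delta f=f''+(m-1)bf'$.

\subsection{The poles}
The function $\zeta=z/\sin u$ is smooth, nowhere zero, and even about both poles. We
have $r=|\zeta|\sin u$, $\phi=\arg\zeta$ and $\phi+\psi=\arg\partial_uz$. Thus $r$
extends smoothly across each pole as an odd function with $r'=\pm1$ there, while
$\phi$ and $\psi$ extend as even functions. We normalize $\psi(0)=0$. Consequently
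$\theta$ is smooth on $\Sp^m$, and
$$P:=p/r\qquad\text{and}\qquad Q:=q/r$$
are smooth on $[0,\pi]$ and even about the poles. The last identity in \eqref{basic}
becomes
\begin{equation}\label{Pprime}
rP'=r'(Q-2P).
\end{equation}
From this and l'H\^opital's rule we obtain
\begin{equation}\label{pole}
Q=2P\quad\text{and}\quad\lim bP'=P''\qquad\text{at the poles.}
\end{equation}

If $\Ric\ge cr^2g$, then \eqref{ric} gives $(m-1)PQ\ge c$ on $[0,\pi]$. So $P$ and $Q$
have no zeros and share their sign. The reparametrization $u\mapsto\pi-u$ reverses
this sign, and we may therefore assume that $P,Q>0$.

\begin{lemma}\label{geometry}
Suppose that $P,Q>0$. Then:
\begin{enumerate}[\rm(a)]
\item $k\ge0$, $\ 0\le\psi\le\pi$ and $|A|\le|\nabla\theta|$.
\item $\theta$ takes its minimum at one pole and its maximum at the other.
\item Every point $x$ lies within intrinsic distance $(1+\osc\theta)\,r(x)$ of a
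pole, where $\osc\theta=\max\theta-\min\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Between the poles $\sin\psi=rp>0$, which confines $\psi$ to $[0,\pi]$. From
$k\ge p\ge0$ we get $h^2=(k+(m-1)p)^2\ge k^2+3(m-1)p^2$. This gives (a), and (b) holds
because $\theta'=h\ge0$.

If $\psi(x)\le\pi/2$, then $\psi\le\pi/2$ on the arc from $u=0$ to $x$, since
$\psi'\ge0$. On this arc $r$ increases, and
$$1\le\cos\psi+\sin\psi=r'+rp\le r'+r(x)\,\theta' .$$
Integration yields (c). If $\psi(x)>\pi/2$, integrate $1\le-r'+r(x)\,\theta'$ over the
arc from $x$ to $u=\pi$ instead.
\end{proof}

\section{Evolution equations}

From now on $F$ is the flow in Theorem A. By uniqueness it stays equivariant, hence
Lagrangian. The functions $\phi,\psi,P,Q$ are smooth on $[0,\pi]\times[0,T)$ because
$\zeta$ is. A dot denotes the time derivative at fixed $u$. The equations below are
equivalent to ones in \cite{gssz,ss}; we obtain the last two from a single
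computation.

\begin{lemma}\label{evolution}
We have $\dot\theta=\Delta\theta$ on $\Sp^m$. Between the poles,
\begin{align}
\dot P&=P''+(m+3)bP'+(q^2+2mp^2)P,\label{evP}\\
\dot Q&=Q''+(m+1)bQ'+2mb^2(2P-Q)+(q^2+2mp^2+2ph)Q.\label{evQ}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{AH} the profile curve moves by $\dot z=ihz'$. Therefore
$$\partial_t\log z=-hp+ihb,\qquad\partial_t\log\partial_uz=-hk+ih' .$$
The real parts say that $\dot r=-hpr$ and that $\partial_t(f')=(\dot f)'+hkf'$ for any
function $f$. The imaginary parts and \eqref{basic} give
$$\dot\phi=\phi''+(m+1)b\phi',\qquad\dot\theta=\theta''+(m-1)b\theta'=\Delta\theta .$$
The equation $\dot\theta=\Delta\theta$ extends to the poles by continuity.

Now let $\dot f=f''+nbf'$ with a constant $n$, and set $U=f'/r$. Then
$\dot f=r\bigl(U'+(n+1)bU\bigr)$, so by \eqref{basic}
$$(\dot f)'=r\bigl(U''+(n+2)bU'-(n+1)pq\,U\bigr).$$
Moreover $\dot U=(\dot f)'/r+h(k+p)U$ and $h(k+p)=q^2+(m+2)pq+2mp^2$. Hence
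$$\dot U=U''+(n+2)bU'+\bigl(q^2+2mp^2+(m+1-n)pq\bigr)U .$$
For $f=\phi$ and $n=m+1$ this is \eqref{evP}. For $f=\theta$ and $n=m-1$ it is an
equation for $U=h/r=Q+mP$. Subtract $m$ times \eqref{evP} from it, and use
$pqU=phQ$ and \eqref{Pprime}. The result is \eqref{evQ}.
\end{proof}

\begin{lemma}\label{preserved}
If $P,Q\ge\delta>0$ at $t=0$, then $P,Q\ge\delta$ for all $t\in[0,T)$.
\end{lemma}

\begin{proof}
Fix $\eta>0$ and let $\beta(t)=\delta e^{-\eta(1+t)}$. Suppose that $\min\{P,Q\}$
reaches $\beta$, and consider a point where this happens for the first time. Let $U$
be one of $P,Q$ that equals $\beta$ there. At this point
$$P,Q\ge\beta>0,\qquad U'=0,\qquad U''\ge0,\qquad\dot U\le\dot\beta<0 ,$$
and by evenness this is also true if the point is a pole.

If $U=P$, then the right hand side of \eqref{evP} is nonnegative; at a pole it extends
continuously with value $(m+4)P''\ge0$, by \eqref{pole}. If $U=Q$, then $2P-Q>0$. So
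the point is not a pole, and the right hand side of \eqref{evQ} is nonnegative. Both
cases contradict $\dot U<0$. Thus $P,Q>\beta$ everywhere, and we let $\eta\to0$.
\end{proof}

\section{Blowing up the singularity}

We use the standard compactness theorem for the mean curvature flow in the following
form; see \cite[Section 2]{chenhe}.

\begin{proposition}\label{compact}
Let $\tau_0\ge0$ and $L_j\to\infty$. Let $F_j:\Sp^m\times[-L_j,\tau_0]\to\C^m$ be mean
curvature flows with $F_j(x_j,0)=0$ and with uniformly bounded second fundamental
forms $A_j$. Then each $|\nabla^nA_j|$ is bounded on $\Sp^m\times[1-L_j,\tau_0]$
independently of $j$. A subsequence, based at $x_j$, converges smoothly in the pointed
Cheeger--Gromov sense to a complete connected mean curvature flow defined for
$\tau\le\tau_0$.
\end{proposition}

The limit will be identified by the next lemma.

\begin{lemma}\label{reaper}
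Let $\tau_0\ge0$, and let $\gamma(\sigma,\tau)$, $\sigma\in\R$, $\tau\le\tau_0$, solve
the curve shortening flow $\dot\gamma=\gamma''$ in $\C$. Assume that $\sigma$ is arc
length at $\tau=0$ and that $\gamma(0,0)=0$. Write $\gamma'=e^{i\psi}$ and $k=\psi'$.
Suppose that $k'$ and $k''$ are bounded and that
$$0\le\psi\le\pi,\qquad 0\le k\le1=k(0,0).$$
Then $\gamma(\cdot,\tau)$ parametrizes $\Gamma_\tau$, and $k(0,\tau)=1$, for all
$\tau\le\tau_0$.
\end{lemma}

\begin{proof}
From $\partial_\tau\log\partial_\sigma\gamma=-k^2+ik'$ we get
$$\dot\psi=\psi'',\qquad\dot k=k''+k^3,$$
and arc length is comparable to $\sigma$ on each strip $\R\times[\tau_1,\tau_0]$. On
such a strip $k$ is Lipschitz. It is also integrable, since each curve has total
curvature at most $\pi$. Hence $k\to0$ as $|\sigma|\to\infty$, uniformly on the strip.

We first prove that
\begin{equation}\label{sine}
k\le\sin\psi .
\end{equation}
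Fix $\lambda>1$, and set $v=\arcsin(k/\lambda)$ and $w=v-\lambda\psi$. Substituting
$k=\lambda\sin v$ in the equation for $k$ gives
$$\dot w-w''=\dot v-v''=\bigl(k^2-(v')^2\bigr)\tan v .$$
Suppose that $\sup w>\mu>0$. For all small $\eta>0$ the set where
$w+\eta(\tau-\tau_0)\ge\mu$ is nonempty. It is compact, because $w\le v\le\pi/2$ and
$v\to0$ at the ends of each strip. So $w+\eta(\tau-\tau_0)$ attains its maximum. At a
maximum point $v\ge\mu$, $v'=\lambda k$, $w''\le0$ and $\dot w\ge-\eta$. Thus
$$-\eta\le-(\lambda^2-1)k^2\tan v\le-(\lambda^2-1)\sin^3\mu ,$$
which is false for small $\eta$. Hence $w\le0$, and $\lambda\to1$ gives
$\arcsin k\le\psi$. The same argument with $\pi-\psi$ in place of $\psi$ gives
$\arcsin k\le\pi-\psi$. This proves \eqref{sine}.

The function $f=\sin\psi-k\ge0$ solves $\dot f=f''+k^2f$. Since $k(0,0)=1$, we have
$f(0,0)=0$ and $\psi(0,0)=\pi/2$. By the strong maximum principle $f=0$ for $\tau\le0$,
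and by uniqueness of bounded solutions $f=0$ for $0\le\tau\le\tau_0$ too. So
$$\psi'=\sin\psi,\qquad\dot\psi=\sin\psi\cos\psi .$$
The second equation gives $\psi(0,\tau)=\pi/2$, whence $k(0,\tau)=1$ and
$\dot\gamma(0,\tau)=-1$. The first then shows that $\psi(\cdot,\tau)$ maps $\R$
diffeomorphically onto $(0,\pi)$ and that $\gamma'=(\log\sin\psi+i\psi)'$. Therefore
$\gamma=-\tau+\log\sin\psi+i(\psi-\pi/2)$.
\end{proof}

\noindent{\bf Proof of Theorem A.}
As observed before Lemma \ref{geometry}, we may assume that $P,Q\ge\delta>0$ at $t=0$.
By Lemma \ref{preserved} this persists, and \eqref{ric} gives $\Ric\ge\delta^2r^2g$.
This proves (a). It also shows that Lemma \ref{geometry} applies at all times.

Let $(x_j,t_j)$ be a blow-up sequence, let $F_j$ be the flows \eqref{rescale}, and set
$r_j=a_jr(x_j,t_j)$.

\medskip
\noindent{\bf Claim 1.} $r_j\to\infty$.
\smallskip

Since $\dot\theta=\Delta\theta$, the minimum of $\theta$ is nondecreasing in $t$ and
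its maximum is nonincreasing. So $\theta$ is bounded, and both extrema converge as
$t\to T$.

Suppose that $r_j$ is bounded along a subsequence. By Lemma \ref{geometry}(c) we may
assume that a fixed pole $N$ stays at bounded distance from $x_j$ in the metrics of
$F_j(\cdot,0)$. Apply Proposition \ref{compact} with $\tau_0=0$. Along a further
subsequence $N$ converges to a point $N_\infty$ of the limit flow, and the functions
$\theta_j=\theta(\cdot,t_j+\tau/a_j^2)$ converge smoothly to a solution
$\theta_\infty$ of the heat equation on it. Indeed, the $\theta_j$ are uniformly
bounded, and so are their derivatives, because $i\nabla\theta_j=H_j$.

By Lemma \ref{geometry}(b), $\theta(N,t)$ is the minimum of $\theta(\cdot,t)$ for all
$t$, or the maximum for all $t$. Let $\theta_*$ be its limit. As $t_j+\tau/a_j^2\to T$
for each fixed $\tau\le0$, the function $\theta_\infty-\theta_*$ does not change sign
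and vanishes at $(N_\infty,0)$. By the strong maximum principle $\theta_\infty$ is
constant. But Lemma \ref{geometry}(a) gives
$|\nabla\theta_j|(x_j,0)\ge|A_j|(x_j,0)=1$, a contradiction.

\medskip
\noindent{\bf Claim 2.} {\it Let $\tau_0\ge0$. Suppose that $F_j$ is defined up to time
$\tau_0$ for large $j$, and that $\max_{\tau\le\tau_0}|A_j|\to1$. Then the convergence
in {\rm(c)} holds for $\tau\le\tau_0$, and $\partial_\tau|A_j|^2(x_j,0)\to0$.}
\smallskip

Using an element of $\mathbb{O}(m)$ and a unit complex factor, we arrange that $x_j$
lies on the arc $\xi=e_1$ and that $a_jF(x_j,t_j)=r_je_1$. Then
$$F_j=z_j(\sigma,\tau)\,\xi-r_je_1,\qquad z_j(0,0)=r_j .$$
Here $z_j$ is the rescaled profile arc, and $\sigma$ is its arc length at $\tau=0$,
measured from $x_j$. The arc ends at the origin, so the range of $\sigma$ contains
$(-r_j,r_j)$.

Along the arc, $E$ and $iE$ are parallel in the tangent and normal bundle,
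respectively. Hence Proposition \ref{compact} bounds all arc length derivatives of
$k_j=\langle A_j(E,E),iE\rangle$ and $h_j=\langle H_j,iE\rangle$. Since
$z_j''=ik_jz_j'$ and $\dot z_j=ih_jz_j'$, a subsequence of $z_j-r_j$ converges to a
family of regular curves $\gamma$, smoothly on compact subsets of
$\R\times(-\infty,\tau_0]$.

By Claim 1, $z_j/r_j\to1$ smoothly on compact sets. So $e^{i\phi_j}\to1$ and
$p_j\to0$. It follows that $\psi_j$ converges to the tangent angle of $\gamma$, and
that $k_j$, $h_j$ and $|A_j|$ all converge to its curvature $k$. In view of Lemma
\ref{geometry}(a), $\gamma$ satisfies the hypotheses of Lemma \ref{reaper}. Thus
$\gamma(\cdot,\tau)$ parametrizes $\Gamma_\tau$, and
$\partial_\tau|A_j|^2(x_j,0)\to\partial_\tau k^2(0,0)=0$.

Finally, use the coordinates $\xi=\bigl(\sqrt{1-|y|^2/r_j^2},\,y/r_j\bigr)$ with
$y\in\R^{m-1}$. Then
$$F_j(\sigma,y,\tau)=\Bigl(z_j\sqrt{1-|y|^2/r_j^2}-r_j,\ \frac{z_j}{r_j}\,y\Bigr)
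\longrightarrow\bigl(\gamma(\sigma,\tau),y\bigr)$$
smoothly on compact sets. The limit does not depend on the subsequence, so the whole
sequence converges.

\medskip
\noindent{\bf Claim 3.} {\it We have $a_j^2(T-t_j)\to\infty$, and the hypothesis of
Claim 2 holds for every $\tau_0\ge0$.}
\smallskip

For $\tau_0=0$ that hypothesis is satisfied by any blow-up sequence. The function
$M(t)=\max_{\Sp^m\times[0,t]}|A|^2$ is locally Lipschitz, nondecreasing and unbounded.
Suppose that $\dot M(t)$ exists and is positive at some $t>0$. Then $M$ is strictly
smaller at all earlier times, so $M(t)=|A|^2(x,t)$ for some $x$. Since
$M\ge|A|^2(x,\cdot)$ with equality at $t$, we get $\dot M(t)=\partial_t|A|^2(x,t)$.

Any sequence of such points $(x,t)$ with $t\to T$ is itself a blow-up sequence. Along
it $\dot M/M^2$ is the rescaled time derivative of $|A|^2$ at the base point, which
tends to zero by Claim 2 with $\tau_0=0$. Consequently the Lipschitz constant $\ell_j$
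of $1/M$ on $[t_j,T)$ tends to zero. Now $1/M(t_j)=a_j^{-2}$, and $1/M(t)\to0$ as
$t\to T$. Hence $a_j^{-2}\le\ell_j(T-t_j)$, so that $a_j^2(T-t_j)\to\infty$. In
particular $F_j$ is defined up to time $\tau_0$ for large $j$, and
$$1\ge\frac{a_j^2}{M(t_j+\tau_0/a_j^2)}\ge1-\ell_j\tau_0\longrightarrow1 .$$
This proves Claim 3.

\medskip
The first statement of Claim 3 gives (b). The second, together with Claim 2, gives
(c).\hfill$\square$

\end{document}
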